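\documentclass[aps,pre,reprint,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Smooth Non-Normal Routes to Chaos and Their Spectral Threshold in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A map can be chaotic although the eigenvalues of its Jacobian stay inside the unit disk. For smooth planar maps with this property, earlier work established horseshoes and observed chaotic attractors numerically. We prove that such attractors exist, and that their existence is governed by a nonzero spectral threshold. Let $\rho_F$ be the supremum over the whole space of the spectral radius of the Jacobian. There are smooth planar maps with $\rho_F<0.303$ and an arbitrarily large Lyapunov exponent on a set of positive area. There are also smooth planar diffeomorphisms, with $\rho_F$ arbitrarily close to $1/2$, that have a strange attractor with a Sinai--Ruelle--Bowen measure. In both cases the eigenvalues are constant near the attractor. Conversely, every $C^1$ planar map with $\rho_F<1/80$ has a globally attracting fixed point, however non-normal its Jacobians are. This threshold is special to the plane: in dimension three, chaotic attractors occur with $\rho_F=0$.
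\end{abstract}

\maketitle

\section{Introduction}

A map of the line whose slope is uniformly smaller than one in modulus draws every orbit to a fixed point. LaSalle asked whether the same holds in $\R^d$ when the slope is replaced by the spectral radius of the Jacobian \cite{LaSalle}. This is the discrete Markus--Yamabe problem. The answer is positive for triangular maps and for planar polynomial maps, but Szlenk found a rational planar counterexample with a four-cycle \cite{CGM}. Such behavior is possible because a non-normal matrix can stretch vectors while all its eigenvalues contract.

Sornette, Saiprasad and Troude proposed this effect as a route to chaos \cite{SST}. In four classes of discontinuous maps, they found numerically that the maximal Lyapunov exponent becomes positive as non-normality grows, while the spectral radius stays below one along the attractor. In their switching model, any amount of spectral contraction can be offset by enough non-normality. Two questions follow. Can sustained chaos be proved for a smooth map that is spectrally stable at every point? And can non-normality always overcome spectral contraction in such a map?

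Here we answer both questions. Let $r_d$ be the infimum, over all chaotic $C^1$ maps of $\R^d$, of the supremum of the spectral radius of the Jacobian. Chaos will mean a positive Lyapunov exponent for a set of bounded orbits of positive volume. Clearly $r_1\ge1$. We prove that
\begin{equation}
\frac1{80}\le r_2\le\frac{\sqrt{13}-3}{2},\qquad r_d=0\quad(d\ge3).
\label{eq:main}
\end{equation}
Smooth non-normal chaos therefore exists in the plane, far inside the region of spectral stability. Yet no amount of non-normality can produce it once the spectral radius is small enough everywhere.

The closest existence results concern horseshoes. Addas-Zanata and Gomes gave an existence argument for a spectrally stable planar diffeomorphism with a horseshoe \cite{AZG}. Citro, Petrillo and Sornette gave a computer-assisted proof of a horseshoe in a kicked oscillator with spectral radius $\sqrt{0.9}$, and observed a strange attractor numerically \cite{CPS}. The same authors certified horseshoes in two further analytic diffeomorphisms, with spectral radius at least $0.99$ \cite{SPC}. Both papers state that their proofs do not establish attraction. A horseshoe alone is compatible with almost every orbit settling on a sink after a chaotic transient. Our constructions give attractors with a positive exponent on a set of positive area, and they require no computer assistance.

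The lower bound in (\ref{eq:main}) is a positive answer to the discrete Markus--Yamabe problem under a purely spectral hypothesis. For planar maps with a constant double eigenvalue, such an answer follows from their classification (see \cite{Chamberland}). We know of no earlier result covering all $C^1$ planar maps whose eigenvalues lie in a disk of fixed positive radius. No such statement holds in dimension three, where polynomial maps with arbitrarily small eigenvalues can have three-cycles \cite{CG}.

Section~\ref{sec:theory} states the results and the two basic tools. Section~\ref{sec:classes} constructs three classes of chaotic maps. Section~\ref{sec:threshold} proves the lower bound, and Sec.~\ref{sec:conclusion} concludes. The Appendix contains the gluing construction and the facts about Lyapunov exponents that we use.

\section{Global spectral stability and non-normal shears}
\label{sec:theory}

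For a $C^1$ map $F:\R^d\to\R^d$, write $\rho(\cdot)$ for the spectral radius and set
\begin{align}
\rho_F&=\sup_{x\in\R^d}\rho(DF(x)),\\
\lambda_1(x)&=\limsup_{N\to\infty}\frac1N\ln\|DF^N(x)\|.
\end{align}
The quantity $\rho_F$ dominates the trajectory maximum used in \cite{SST}. We call $F$ \emph{chaotic} if the points with a bounded forward orbit and $\lambda_1>0$ form a set of positive Lebesgue measure. Thus $r_d=\inf\{\rho_F: F\text{ chaotic}\}$. Put
\[
r_*=\frac{\sqrt{13}-3}{2}=0.3027\ldots
\]

\begin{theorem}\label{thm:exist}
Let $r_*<r<1$.

(a) For each integer $m\ge2$ there is a $C^\infty$ planar map with $\rho_F<r$ and an invariant union of three segments that attracts a nonempty open set $W$. The Jacobian is nilpotent near the segments, and $\lambda_1=\ln m$ almost everywhere in $W$.

(b) For each sufficiently small $b>0$ there are a $C^\infty$ family of planar maps $F_a$, $0\le a\le2$, with $\rho_{F_a}<r$, and an open set $O$ on which $DF_a$ has the double eigenvalue $b^{1/3}$ for all $a$. For $a=0$, the set $O$ contains a stable three-cycle. For a set of $a$ of positive measure, it contains a strange attractor that attracts a nonempty open set and supports an ergodic Sinai--Ruelle--Bowen (SRB) measure with a positive exponent. A set of initial points of positive area has this exponent and the time averages of this measure.

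(c) If $r>1/2$, the maps $F_a$ can be chosen to be orientation-preserving diffeomorphisms of $\R^2$.

All these maps equal a linear contraction outside a compact set.
\end{theorem}

\begin{theorem}\label{thm:rigid}
If $F:\R^2\to\R^2$ is $C^1$ and $\rho_F<1/80$, then $F$ has a unique fixed point and every orbit converges to it.
\end{theorem}

\begin{theorem}\label{thm:three}
For all integers $d\ge3$ and $m\ge2$ there is a bounded $C^\infty$ map of $\R^d$ with $DF(x)^2=0$ for every $x$, and with $\lambda_1=\ln m$ almost everywhere in a nonempty open set.
\end{theorem}

Theorem~\ref{thm:rigid} assumes neither invertibility nor any bound on $\|DF\|$. An orbit converging to a fixed point $x^*$ has $\lambda_1\le\ln\rho(DF(x^*))$, so the three theorems imply (\ref{eq:main}).

The constructions are built from \emph{shears}
\begin{equation}
S(\zeta)=\mu\zeta+\varphi(n(\zeta))\,v,\qquad n(v)=0,
\label{eq:shear}
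\end{equation}
where $v$ is a nonzero vector, $n$ is a nonzero linear functional, and $\varphi$ is smooth. The Jacobian of $S$ is $\mu I$ plus a nilpotent matrix. Hence $\varphi$ controls the non-normality and has no effect on the eigenvalues. For fixed $r>0$, define the sets of $2\times2$ matrices
\[
\mathcal U=\{A:\rho(A)<r\},\quad
\mathcal U^+=\{A\in\mathcal U:\det A>0\}.
\]
The first tool, proved in the Appendix, places a small copy of a shear near any point without leaving these sets.

\begin{lemma}\label{lem:insert}
Let $\mathcal V$ be $\mathcal U$ or $\mathcal U^+$, and let $F$ be a $C^\infty$ planar map with $DF\in\mathcal V$ everywhere. Let $S$ be a shear with $\mu I\in\mathcal V$. Fix a point $p$, a neighborhood of $p$, and $R>0$. For all small $\delta>0$ there is a $C^\infty$ map $\widetilde F$, equal to $F$ outside that neighborhood, such that $D\widetilde F\in\mathcal V$ everywhere and
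\[
\widetilde F(p+\delta\zeta)=F(p)+\delta S(\zeta),\qquad|\zeta|<R.
\]
If $\varphi$ depends smoothly on a parameter in a compact interval, then $\delta$ can be chosen uniformly and $\widetilde F$ depends smoothly on the parameter.
\end{lemma}

The second tool converts the spectral bound into a constraint on pairs of points. It rests on a theorem of Fernandes, Gutierrez and Rabanal \cite{FGR}: a differentiable map $\R^2\to\R^2$ is injective if, for some $\epsilon>0$, none of its Jacobians has an eigenvalue in $[0,\epsilon)$. That theorem was applied to counting fixed points in \cite{AGM}.

\begin{lemma}\label{lem:secant}
Let $F:\R^2\to\R^2$ be $C^1$. If $x\ne y$ and $F(x)-F(y)=t(x-y)$ with $t\in\R$, then $|t|\le\rho_F$.
\end{lemma}

\begin{proof}
If $|t|>\rho_F$, all real eigenvalues of the Jacobians of $\operatorname{sgn}(t)(F-t\,\mathrm{id})$ are negative. This map is then injective, but it takes the same value at $x$ and $y$.
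\end{proof}

Throughout, $\chi:\R\to[0,1]$ is a smooth function equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

\section{Three classes of smooth non-normal routes to chaos}
\label{sec:classes}

\subsection{Pinwheel map}

We first build a smooth map with small spectral radius and a three-cycle. This cycle will provide the reinjection that switching provides in \cite{SST}.

Identify $\R^2$ with $\mathbb C$. Let $\omega=\exp(2\pi i/3)$, fix $0<k<1$, and set
\[
e=\omega+k,\qquad q=|e|^2=1-k+k^2.
\]
Given $\epsilon>0$, choose a smooth function $h$ with $h(0)=1$, supported in a compact interval $J\subset(-(1+k)/q,\infty)$, and such that
\begin{equation}
-\epsilon<h'<\frac{q}{1+k}+\epsilon.
\label{eq:slope}
\end{equation}
This is possible because $h$ may rise over a length close to $(1+k)/q$ and then fall as slowly as we wish. Write $z=1+(s+it)e$ with $s,t$ real, and define $g(z)=h(s)\chi(t/w)\,e$ for a small width $w>0$. The pinwheel map is
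\begin{equation}
P(z)=-kz+\sum_{j=0}^2\omega^j g(\omega^{-j}z).
\label{eq:pinwheel}
\end{equation}

The three terms of the sum are supported near the segments $\omega^jI$, where $I=1+Je$. To see that these segments are disjoint, solve $1+se=\omega(1+s'e)$ for real $s,s'$:
\[
s-\omega s'=\frac{\omega-1}{\omega+k}=\frac{2-k+(1+k)\omega}{q}.
\]
Thus $s'=-(1+k)/q\notin J$, so $I\cap\omega I=\emptyset$. The other two pairs are rotations of this one. For small $w$, the three supports are therefore disjoint and avoid the origin.

It follows that $P(1)=-k+e=\omega$. By symmetry, $1\mapsto\omega\mapsto\omega^2\mapsto1$ is a cycle. On the support of $g$, the Jacobian in the basis $(e,ie)$ is
\[
\begin{pmatrix}-k+h'(s)\chi(t/w)& h(s)\chi'(t/w)/w\\0&-k\end{pmatrix}.
\]
The width enters the off-diagonal entry, which may be very large, but it does not affect the range of the eigenvalues. By (\ref{eq:slope}) and symmetry, every eigenvalue of $DP$ lies in
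\begin{equation}
\Bigl(-k-\epsilon,\ \frac{1-2k}{1+k}+\epsilon\Bigr).
\label{eq:range}
\end{equation}

The equation $k=(1-2k)/(1+k)$ has the solution $k=r_*$. For $r>r_*$, this choice and a small $\epsilon$ give $DP\in\mathcal U$ everywhere. For $r>1/2$, choose instead $1/2<k<r$. For small $\epsilon$, the interval (\ref{eq:range}) then lies in $(-r,0)$, and $DP\in\mathcal U^+$ everywhere.

We now apply Lemma~\ref{lem:insert} in disjoint neighborhoods of the three cycle points. For any three admissible shears $S_0,S_1,S_2$, it gives a smooth map with
\begin{equation}
F(\omega^j+\delta\zeta)=\omega^{j+1}+\delta S_j(\zeta),\qquad|\zeta|<R.
\label{eq:local}
\end{equation}
This map equals $-kz$ outside a compact set. Its Jacobians thus form a compact subset of $\mathcal U$, and $\rho_F<r$. Realizing prescribed dynamics as a rescaled iterate is a familiar idea from the theory of universal maps \cite{Turaev}. What is needed here is control of the spectrum at every intermediate step and at every point of the plane.

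\subsection{Class I: exactly solvable nilpotent attractors}

Let $T$ be the Chebyshev polynomial of degree $m$, defined by $T(\cos\vartheta)=\cos m\vartheta$. With indices taken modulo three, let $v_j=\omega^j$ and define linear functionals $n_j$ by $n_j(v_j)=0$ and $n_j(v_{j-1})=1$. In (\ref{eq:local}) take $R=2$ and
\begin{equation}
S_j(\zeta)=T(n_j(\zeta))\,v_j.
\end{equation}
These are shears with $\mu=0$, so their Jacobians are nilpotent.

Let $W=\{1+\delta\zeta:|\zeta|<2,\ |n_0(\zeta)|<1\}$ and $u=n_0(\zeta)$. Since $T([-1,1])=[-1,1]$, induction gives, for $N\ge1$,
\begin{align*}
F^N(1+\delta\zeta)&=\omega^N+\delta\,T^N(u)\,v_{N-1},\\
DF^N(1+\delta\zeta)&=(T^N)'(u)\,v_{N-1}\otimes n_0.
\end{align*}
After one step, the orbit lies on the three segments $\omega^{j+1}+\delta[-1,1]v_j$, which $F$ permutes cyclically. Its exponent is that of $u$ under $T$, which is $\ln m$ for almost every $u$ (see the Appendix). This proves Theorem~\ref{thm:exist}(a).

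\subsection{Class II: strange attractors at fixed eigenvalues}

Let $\varphi_a(x)=1-ax^2$ and consider the H\'enon map
\[
H(x,y)=(\varphi_a(x)+by,\ x).
\]
Take $0<b\le1/4$ so small that $\mu=b^{1/3}<r$ and that the results quoted in the Appendix apply. Define
\begin{equation}
\begin{aligned}
S_0(x,y)&=(\mu x,\ \mu y+\mu^{-2}\varphi_a(x)),\\
S_1(x,y)&=(\mu x,\ \mu y),\\
S_2(x,y)&=(\mu x+\varphi_a(\mu y),\ \mu y).
\end{aligned}
\end{equation}
All three Jacobians have the double eigenvalue $\mu$. Their nilpotent parts are proportional to $a$, so $a$ is a pure non-normality parameter. With $y'=\varphi_a(x)+by$, we have $S_1S_0(x,y)=(\mu^2x,y'/\mu)$, and hence
\begin{equation}
S_2S_1S_0(x,y)=(\varphi_a(y')+bx,\ y')=H^2(x,y).
\end{equation}

Let $Q=(-2,2)^2$. Choose $R$ so that the disk $|\zeta|<R$ contains $Q$, $S_0(Q)$ and $S_1S_0(Q)$ for all $a\in[0,2]$. Let $F_a$ be given by (\ref{eq:local}), and let $O$ be the union of the three disks $|z-\omega^j|<\delta R$. Then
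\begin{equation}
F_a^3(1+\delta\zeta)=1+\delta H^2(\zeta),\qquad\zeta\in Q.
\label{eq:conj}
\end{equation}
For $a=0$, the map $H^2$ is a contraction with its fixed point in $Q$. This gives the stable three-cycle.

For a set of $a\in(1,2)$ of positive measure, $H$ has a strange attractor $\Lambda$ with a Bernoulli SRB measure $\nu$ and an exponent $\lambda_H>0$ \cite{BC,BY}. The Appendix shows that $\Lambda\subset Q$. It also shows that the open set attracted to $\Lambda$, and the set of positive area with exponent $\lambda_H$ and statistics $\nu$, can be chosen with forward orbits inside $Q$.

By (\ref{eq:conj}), these sets transfer to $F_a$. Its attractor is $\bigcup_{j=0}^2F_a^j(1+\delta\Lambda)\subset O$. Its SRB measure is the average of the three corresponding images of $\nu$, and it is ergodic because $\nu$ is ergodic for $H^2$. The exponent is
\[
\lambda_1=\tfrac23\lambda_H>0.
\]
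This proves Theorem~\ref{thm:exist}(b).

If $r>1/2$, we carry out the whole construction in $\mathcal U^+$. Then $F_a$ is an orientation-preserving local diffeomorphism equal to $-kz$ near infinity. It is proper, hence a covering of the simply connected plane, hence a diffeomorphism. This proves Theorem~\ref{thm:exist}(c).

These diffeomorphisms also satisfy the additional conditions imposed in \cite{AZG,SPC}. Large circles are mapped into their interiors, and the fixed point is unique by Lemma~\ref{lem:secant}. The attractor coexists with this stable fixed point. Such coexistence is unavoidable: if $\rho_F<1$ and $F$ maps a closed disk into itself, Brouwer's theorem gives a fixed point, which must be a sink.

\subsection{Class III: zero spectral radius in three dimensions}

The pinwheel needs a nonzero spectral radius because its three strips must end before they cross. In space, three infinite tubes can miss one another. Let
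\[
\psi(u)=[5+T(u-5)]\,\chi(u-5)
\]
and define the bounded map
\begin{equation}
F(x,y,z)=\bigl(\psi(z)\chi(y),\ \psi(x)\chi(z),\ \psi(y)\chi(x)\bigr).
\end{equation}
The supports of $\psi$ and $\chi$ are disjoint, so the three components have pairwise disjoint supports. At each point, $DF$ therefore has at most one nonzero row. The diagonal entry of that row is zero, so $DF(x,y,z)^2=0$.

On the open set $\{4<z<6,\ |y|<1\}$ we have $F=(\psi(z),0,0)$. For $u\in[4,6]$,
\[
(u,0,0)\mapsto(0,\psi(u),0)\mapsto(0,0,\psi^2(u))\mapsto\cdots,
\]
and $\psi$ is a translate of $T$ on this interval. Thus $\|DF^N\|=|(T^N)'(z-5)|$ on the open set, and $\lambda_1=\ln m$ almost everywhere there. For $d>3$, set the extra components of $F$ to zero. This proves Theorem~\ref{thm:three}.

\section{Spectral threshold for non-normal routes in the plane}
\label{sec:threshold}

We now prove Theorem~\ref{thm:rigid}. Two constraints act together. A small spectral radius forces images to have small area, and Lemma~\ref{lem:secant} forbids large real stretching of a chord along itself. We show that a map obeying both cannot enlarge a set in all directions at once.

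In this section $|\cdot|$ is the maximum norm on vectors, and $u\times v=u_1v_2-u_2v_1$.

\subsection{A three-point inequality}

\begin{lemma}\label{lem:three}
Let $G:\R^2\to\R^2$ be $C^1$. Suppose that points $p_0,p_1,p_2\in[-\frac12,\frac12]^2$ have the images
\[
v_0=(0,0),\qquad v_1=(1,0),\qquad v_2=(0,1).
\]
Then $\rho_G\ge1/40$.
\end{lemma}

\begin{proof}
Suppose that $\rho_G<1/40$. Let $D=[-4,4]^2$ and $E=G(D)$.

\emph{Step 1: four omitted points.} Since $|\det DG|\le\rho_G^2$, the compact set $E$ has area at most $64\rho_G^2<1/25$. Consider the pairs $(\alpha,\beta)\in[\frac15,\frac25]^2$ for which one of the four points $(\pm\alpha,\pm\beta)$ lies in $E$. The four reflected squares are disjoint, so these pairs occupy an area less than $1/25$. We can therefore fix $(\alpha,\beta)$ in this square with all four points outside $E$.

Write $z=(X,Y)$ and cover the plane by the closed sets
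\begin{align*}
K_0&=\{|X|\ge\alpha\ \text{or}\ |Y|\ge\beta\},\\
K_1&=\{|X|/\alpha\le|Y|/\beta\le1\},\\
K_2&=\{|Y|/\beta\le|X|/\alpha\le1\}.
\end{align*}
Their common intersection consists of the four omitted points. Moreover, $|z-v_i|\ge1/5$ for $z\in K_i$.

\emph{Step 2: three families of lines.} For $z\ne v_i$, let $\ell_i(z)$ be the line through $p_i$ with direction $z-v_i$. We claim that, for $i<j$ and $z\in K_i\cap K_j$, the lines $\ell_i(z)$ and $\ell_j(z)$ are not parallel and meet in the interior of $D$.

Their intersection is $p_i+s(z-v_i)$, where
\[
s=\frac{(p_j-p_i)\times(z-v_j)}{(z-v_i)\times(z-v_j)},\qquad|p_j-p_i|\le1,
\]
provided the denominator is nonzero. In every case $|X|,|Y|\le2/5$.

For $(i,j)=(0,1)$, the denominator is $Y$, and $|Y|=\beta\ge1/5$. Hence $|s|\le1+(1-X)/|Y|\le8$ and $|sz|\le16/5$. The case $(0,2)$ is symmetric.

For $(i,j)=(1,2)$, the denominator is $1-X-Y\ge1/5$, and
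\[
|s(z-v_1)|\le(1-X)\Bigl(1+\frac{|X|+X}{1-X-Y}\Bigr).
\]
For $X\le0$ this is at most $7/5$. For $X>0$ it is at most $(\frac35+X)(1-X)/(\frac35-X)$, which increases with $X$ and equals $3$ at $X=2/5$.

The intersection therefore has norm at most $\frac12+\frac{16}5<4$, which proves the claim.

\emph{Step 3: a fixed point.} Let
\[
U_i=\{z\in E:\operatorname{dist}(z,K_i)<\eta\}.
\]
These sets cover $E$ and are relatively open. Since $E$ is compact and the conclusion of Step 2 is an open condition on $z$, we can choose $\eta<1/20$ with two properties. No point lies in all three $U_i$, and that conclusion holds on each $U_i\cap U_j$. Note also that $|z-v_i|>3/20$ on $U_i$.

For $x\in D$, define
\[
\Psi(x)=D\cap\bigcap_{i:\,G(x)\in U_i}\ell_i(G(x)).
\]
If one index $i$ occurs, $\Psi(x)$ is a segment containing $p_i$. If two occur, it is a single point. So $\Psi(x)$ is nonempty and convex.

The graph of $\Psi$ is closed. Indeed, suppose $x_n\to x$, $y_n\to y$ and $y_n\in\Psi(x_n)$. If $G(x)\in U_i$, then $G(x_n)\in U_i$ for large $n$, and the equation $(y_n-p_i)\times(G(x_n)-v_i)=0$ passes to the limit. Kakutani's theorem \cite{Kakutani} now gives a point $x\in D$ with $x\in\Psi(x)$.

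Choose $i$ with $G(x)\in U_i$. Then $G(x)\ne v_i$, so $x\ne p_i$. Since $x\in\ell_i(G(x))$, we have $G(x)-G(p_i)=t(x-p_i)$ for some real $t$. Lemma~\ref{lem:secant} gives
\[
\frac3{20}<|G(x)-v_i|\le\rho_G\,|x-p_i|<\frac1{40}\cdot\frac92,
\]
which is a contradiction.
\end{proof}

\subsection{Every compact set has a contracted direction}

For a linear functional $\xi$ and a set $B$, define the width
\[
[B]_\xi=\sup_B\xi-\inf_B\xi.
\]

\begin{lemma}\label{lem:width}
Let $F:\R^2\to\R^2$ be $C^1$ with $\rho_F<\infty$. For every nonempty compact set $B$ there is a linear functional $\xi\ne0$ such that
\begin{equation}
[F(B)]_\xi\le80\,\rho_F\,[B]_\xi.
\label{eq:width}
\end{equation}
\end{lemma}

\begin{proof}
If $F(B)$ lies on a line, take $\xi$ constant on that line. Otherwise, choose $x_0,x_1,x_2\in B$ whose images span a triangle of maximal area. Let $L=(\xi_1,\xi_2)$ be the linear map sending $F(x_1)-F(x_0)$ and $F(x_2)-F(x_0)$ to the standard basis.

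Replacing the vertex $F(x_i)$, $i=1,2$, by a point $z$ multiplies the area by $|\xi_i(z-F(x_0))|$. By maximality, this factor is at most $1$ on $F(B)$. Hence $[F(B)]_{\xi_i}\le2$.

Let $M=\max_i[B]_{\xi_i}>0$. Then $L(B)$ lies in a square $c+M[-\frac12,\frac12]^2$. The map
\[
G(x)=L\bigl(F(L^{-1}(c+Mx))-F(x_0)\bigr)
\]
satisfies the hypothesis of Lemma~\ref{lem:three}, and $\rho_G=M\rho_F$. Thus $2\le80\rho_FM$, and the functional $\xi_i$ that attains $M$ satisfies (\ref{eq:width}).
\end{proof}

\subsection{Convergence of all orbits}

Assume now that $\theta=80\rho_F<1$.

\emph{Bounded orbits converge.} Let $\Lambda$ be a nonempty compact set with $F(\Lambda)=\Lambda$. Lemma~\ref{lem:width} gives $[\Lambda]_\xi\le\theta[\Lambda]_\xi$, so $\Lambda$ lies on a line. For $x,y\in\Lambda$, the vector $F(x)-F(y)$ is then a multiple of $x-y$. Lemma~\ref{lem:secant} gives $\operatorname{diam}\Lambda\le\rho_F\operatorname{diam}\Lambda$, so $\Lambda$ is a point.

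The limit set of a bounded orbit is such a set $\Lambda$. Every bounded orbit therefore converges to a fixed point. By Lemma~\ref{lem:secant} with $t=1$, there is at most one fixed point. It remains to exclude an unbounded orbit $x_n=F^n(x_0)$. Suppose there is one.

\emph{The orbit approaches an invariant line.} Fix $m\ge0$ and a finite set $Z$, possibly empty. Put
\[
C=Z\cup\{x_m\},\qquad B_n=F(Z)\cup\{x_{m+1},\dots,x_{n+1}\}
\]
for $n\ge m$. The set $Z\cup\{x_m,\dots,x_n\}$ is contained in $C\cup B_n$ and has image $B_n$. Lemma~\ref{lem:width} therefore gives a unit functional $\xi_n$ for which
\begin{equation}
(1-\theta)[B]_\xi\le\theta\bigl([C\cup B]_\xi-[B]_\xi\bigr)
\label{eq:tail}
\end{equation}
holds with $B=B_n$ and $\xi=\xi_n$.

The difference on the right equals
\[
(\max_C\xi-\max_B\xi)_++(\min_B\xi-\min_C\xi)_+.
\]
Shrinking $B$ cannot decrease this expression, and it cannot increase the left side of (\ref{eq:tail}). So (\ref{eq:tail}) holds for $\xi_n$ and every $B_N$ with $m\le N\le n$. A limit point $\xi$ of the $\xi_n$ then satisfies (\ref{eq:tail}) for every $B_N$. The right side is nonincreasing in $N$, so $\xi$ is bounded on the orbit. With $B_\infty=\bigcup_NB_N$ we obtain
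\begin{equation}
[B_\infty]_\xi\le\theta\,[C\cup B_\infty]_\xi<\infty.
\label{eq:limit}
\end{equation}

Two independent functionals cannot both be bounded on an unbounded orbit. Up to sign, $\xi$ is thus independent of $Z$ and $m$. Choose linear coordinates $(u,y)$ with $\xi=y$, and write $x_n=(u_n,y_n)$ and $F=(F_1,F_2)$.

For $Z=\emptyset$, inequality (\ref{eq:limit}) says that the width of $\{y_n:n\ge m\}$ shrinks by at least the factor $\theta$ when $m$ increases by one. So $y_n$ converges, and after a translation its limit is $0$. Next take $Z=\{(u,0)\}$ and let $m\to\infty$. This gives $|F_2(u,0)|\le\theta|F_2(u,0)|$, so the line $y=0$ is invariant.

The matrix $DF(0,0)$ is therefore triangular, and $|\partial_yF_2(0,0)|\le\rho_F<1$. Consequently there is $\gamma>0$ with
\begin{equation}
|F_2(0,\pm\gamma)|<\gamma.
\label{eq:gamma}
\end{equation}

\emph{Escape along the line is impossible.} Since $u_n$ is unbounded, there is a subsequence of indices with $|u_{n+1}|\ge|u_n|$ and $|u_{n+1}|\to\infty$. For large $n$ in this subsequence and $|y|\le\gamma$, set
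\begin{align*}
\tau_n(y)&=\frac{u_n}{u_{n+1}-F_1(0,y)},\\
c_n(y)&=y_n-y-\tau_n(y)\bigl(y_{n+1}-F_2(0,y)\bigr).
\end{align*}
Then $|\tau_n|\le1+o(1)$ uniformly in $y$. By (\ref{eq:gamma}) and $y_n\to0$, we have $c_n(-\gamma)>0>c_n(\gamma)$ for large $n$. At a zero $y$ of $c_n$, the point $x=(0,y)$ satisfies
\[
x_n-x=\tau_n(y)\bigl(F(x_n)-F(x)\bigr).
\]
For large $n$ we have $F(x_n)\ne F(x)$, so $x_n\ne x$ and $\tau_n(y)\ne0$. Lemma~\ref{lem:secant} gives $|\tau_n(y)|^{-1}\le\rho_F<1/80$. This contradicts $|\tau_n|\le1+o(1)$ and completes the proof of Theorem~\ref{thm:rigid}.

\section{Conclusion}
\label{sec:conclusion}

The non-normal route to chaos does not depend on discontinuities. It occurs in smooth planar maps, including diffeomorphisms, that are spectrally stable at every point, and it produces attractors seen by a set of initial conditions of positive area. In Class II the eigenvalues near the attractor stay fixed, while a non-normality parameter carries the system from a stable cycle to a strange attractor.

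The spectrum on the attractor and the spectrum on the whole plane play different roles. The former places no bound on the Lyapunov exponent, since Class I has zero eigenvalues there and any exponent $\ln m$. The latter can exclude chaos altogether: smooth reinjection in the plane requires the supremum of the spectral radius to be at least $1/80$. In dimension three this obstruction disappears.

We have not determined the exact value of $r_2$, and the constant $1/80$ is not optimized. It remains open whether $r_2=r_*$, and whether $1/2$ is the threshold for diffeomorphisms. Our maps are built with cutoff functions, so the results do not decide whether the particular analytic maps of \cite{CPS,SPC} have chaotic attractors.

\section*{Appendix: Gluing and Lyapunov exponents}

\subsection{Proof of Lemma~\ref{lem:insert}}

Both $\mathcal U$ and $\mathcal U^+$ are open and path connected. The set $\mathcal U$ is star shaped about zero. To join two matrices of $\mathcal U^+$, join them through matrices of positive determinant, multiply this path by a small positive constant, and connect the endpoints by scaling.

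First we localize the shear (\ref{eq:shear}). Choose a linear functional $l$ with $l(v)=1$, and set
\[
\widehat S(\zeta)=\mu\zeta+\varphi(n(\zeta))\,\chi\Bigl(\frac{n(\zeta)}{L_0}\Bigr)\chi\Bigl(\frac{l(\zeta)}{L}\Bigr)v.
\]
For large $L_0$ and $L$, this equals $S$ on $|\zeta|\le R$. It equals $\mu\zeta$ outside a compact set. In the coordinates $(n,l)$ its Jacobian is triangular, with diagonal entries $\mu$ and $\mu+O(1/L)$ at fixed $L_0$. Hence $D\widehat S\in\mathcal V$ everywhere when $L$ is large.

Translate source and target so that $p=F(p)=0$, and let $A_0=DF(0)$. Norms are Euclidean here. We modify $F$ in three nested disks.

(i) Replace $F$ by
\[
F(x)+\chi(\|x\|/\delta_1)\bigl(A_0x-F(x)\bigr).
\]
On $\|x\|\le2\delta_1$ the new Jacobian is $A_0+O(\delta_1)$, which lies in $\mathcal V$ for small $\delta_1$. The map now equals $A_0x$ on $\|x\|\le\delta_1$.

(ii) Choose a smooth path $A(\tau)$ in $\mathcal V$ with $A(\tau)=A_0$ for $\tau\le0$ and $A(\tau)=\mu I$ for $\tau\ge1$. On $\|x\|\le\delta_1$, replace the map by
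\[
A(\tau)\,x,\qquad\tau=\eta\ln\frac{\delta_1}{2\|x\|}.
\]
This agrees with $A_0x$ for $\|x\|\ge\delta_1/2$, and it equals $\mu x$ near the origin. Its Jacobian is
\[
A(\tau)-\eta A'(\tau)\frac{xx^\top}{\|x\|^2}.
\]
The path is a compact subset of $\mathcal V$, so this matrix lies in $\mathcal V$ for small $\eta>0$. Slowly varying radial modifications of this kind were used for spectrally stable maps in \cite{AGG}.

(iii) In the disk where the map equals $\mu x$, replace it by $\delta\widehat S(x/\delta)$. For all small $\delta$, the two maps agree near the boundary of the disk. The new Jacobians are those of $\widehat S$.

Steps (i) and (ii) do not involve $\varphi$. The constants $L_0$, $L$ and $\delta$ can be chosen uniformly for a compact smooth family of functions $\varphi$. This proves the lemma.

\subsection{Chebyshev exponent}

For $u=\cos\vartheta$ with $0<\vartheta<\pi$,
\[
|(T^N)'(u)|=m^N\,\frac{|\sin m^N\vartheta|}{\sin\vartheta}.
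\]
The set of $\vartheta$ with $|\sin m^N\vartheta|<N^{-2}$ has measure $O(N^{-2})$. By the Borel--Cantelli lemma, $N^{-1}\ln|(T^N)'(u)|\to\ln m$ for almost every $u\in[-1,1]$.

\subsection{H\'enon attractors}

The rescaling $y\mapsto by$ conjugates $H$ to the standard map $(x,y)\mapsto(1-ax^2+y,bx)$. We use the following published results.

For every sufficiently small $b>0$, there is a set of $a\in(1,2)$ of positive measure with these properties. The map $H$ has a compact transitive invariant set $\Lambda$, the closure of the unstable manifold of a saddle, which attracts a nonempty open set \cite{BC}. This set is the support of an SRB measure $\nu$, which is Bernoulli and has an exponent $\lambda_H>0$ \cite{BY}.

The other exponent is $\ln b-\lambda_H<0$, and $\nu$ is ergodic for $H^2$. For an ergodic SRB measure without zero exponents, the local stable manifolds of typical points fill a set of positive area, whose points have the time averages of the measure \cite{PS}. Such points also have the same Lyapunov exponents as the measure \cite{Ruelle}. We apply these statements to $H^2$.

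It remains to place these sets inside $Q$. Let $M$ be the maximum of $|x|$ on $\Lambda$. The recurrence $ax_n^2=1-x_{n+1}+bx_{n-1}$ gives $M^2\le1+\frac54M$, so $M<1.9$. Thus $\Lambda$ lies in the interior of the closed square $Q'=[-1.9,1.9]^2\subset Q$.

Every orbit attracted to $\Lambda$ starts in one of the closed sets
\[
\Gamma_N=\{\zeta:H^n(\zeta)\in Q'\text{ for all }n\ge2N\}.
\]
By Baire's theorem, some $\Gamma_N$ contains a nonempty open set attracted to $\Lambda$. By countable additivity, some $\Gamma_N$ contains a set of positive area with exponent $\lambda_H$ and statistics $\nu$. The images of these two sets under the corresponding diffeomorphisms $H^{2N}$ keep these properties, and their forward orbits lie in $Q$.

\end{document}
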